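# Huang's loop space decomposition by one collapse and one excision

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang proved a loop space decomposition for complexes whose top cell is attached by $k$ times a map with a Whitehead product component. We give a one-page proof, valid for every integer $k$, that uses only textbook algebraic topology. In a suitable model of the complex, the map to the product of spheres is the collapse of a subcomplex. Its homotopy fibre is then identified by a single excision.

## 1. The theorem and earlier proofs

Spaces are based, compactly generated and of the based homotopy type of CW complexes. Loop spaces and homotopy fibres remain in this class [Mi]. Maps are based, and cylinders and cones are reduced. Write
$$A\rtimes G=(A\times G)/(*\times G),\qquad P^n(k)=S^{n-1}\cup_k e^n .$$
The Whitehead product $[i_1,i_2]\colon S^{n-1}\to S^m\vee S^{n-m}$ is the attaching map of the top cell of $S^m\times S^{n-m}$.

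**Theorem 1** (Huang [Hu, Theorem 1.1]). *Let $2\le m\le n-2$ and $k\in\mathbb Z$. Let $X$ be a simply connected space given by a homotopy cofibration*
$$S^{n-1}\xrightarrow{\ kg\ }S^m\vee S^{n-m}\vee C\longrightarrow X .$$
*Suppose that $qg\simeq[i_1,i_2]$, where $q$ is the pinch map onto $S^m\vee S^{n-m}$. Then there is a homotopy fibration*
$$(P^n(k)\vee C)\rtimes\Omega(S^m\times S^{n-m})\longrightarrow X\longrightarrow S^m\times S^{n-m},$$
*which splits after looping to give*
$$\Omega X\simeq\Omega(S^m\times S^{n-m})\times\Omega\big((P^n(k)\vee C)\rtimes\Omega(S^m\times S^{n-m})\big).$$

Huang also assumes that $X$ is $n$-dimensional, with a single $n$-cell and $H_n(X)\cong\mathbb Z$. We do not need these assumptions.

### Earlier work

Huang's proof [Hu, §2] has three parts.

1. Lemmas 2.1–2.4 construct a homotopy cofibration $P^n(k)\vee C\to X\to S^m\times S^{n-m}$. They use two auxiliary complexes, a degree-by-degree homology calculation and a comparison of mapping degrees.
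2. Lemmas 2.5–2.6 find a section after looping, using the Bott–Samelson and Hilton–Milnor theorems.
3. A theorem of Beben and Theriault [BT] is then quoted. It says that if $A\to Y\to Z$ is a homotopy cofibration of simply connected spaces and $\Omega Y\to\Omega Z$ has a right homotopy inverse, then the homotopy fibre of $Y\to Z$ is $A\rtimes\Omega Z$.

Beben and Theriault deduce this from a more general theorem on cone attachments. Their method, reviewed in [Th, §§1–2], uses the homotopy pushout of fibres due to Dold–Lashof [DL] and Mather [Ma], the homotopy action of $\Omega Z$ on the fibre, and a suitable lift of $A$ to the fibre. Kishimoto and Minowa [KM] later gave a short elementary proof of Beben and Theriault's theorem. The simplest earlier route to Theorem 1 that I know of is Huang's six lemmas followed by [KM].

### What is new

The contribution is the proof. We attach the top cell to the free end of the mapping cylinder of $g$. Then $A=P^n(k)\vee C$ is a subcomplex of $X$, and the required map is the quotient map $X\to B=X/A$. This has two consequences.

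- The identification $B\simeq S^m\times S^{n-m}$ holds by inspection, so the calculations in part 1 disappear.
- The part of the homotopy fibre lying over $A$ is *equal* to $A\times\Omega B$. Its inclusion induces the required equivalence, so there is no lift to choose, no action to analyse and no cube lemma to apply.

The section in part 2 is just concatenation of loops. No result of [Hu], [BT] or [KM] is used, and neither is Bott–Samelson or Hilton–Milnor. The argument is uniform in $k$. In particular it covers $k=0$, where the equation $k=k\deg(t)$ in the proof of [Hu, Lemma 2.4] gives no information.

The choice of $P^n(k)\vee C$ is Huang's. The idea of using a looped section to pass from a product to a half-smash comes from [BT]. Step 3 below is the textbook proof that $H_*(X,A)\cong\widetilde H_*(X/A)$ [Ha, Proposition 2.22], carried out in a fibration.

### Standard facts used

Besides exact sequences, excision, homotopy extension and van Kampen's theorem, we use the following.

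- Homotopic attaching maps give complexes that are homotopy equivalent relative to the original complex [Ha, Proposition 0.18].
- A CW subcomplex is a strong deformation retract of an open neighbourhood [Ha, Proposition A.5].
- Restricting a fibration to a deformation retract of its base does not change the homotopy type of the total space, as one sees by lifting the deformation.
- Whitehead's theorems: a weak equivalence is a homotopy equivalence, and so is an integral homology isomorphism between simply connected spaces [Ha, Theorem 4.5 and Corollary 4.33].

## 2. Proof of Theorem 1

Put $W=S^m\vee S^{n-m}$. We may take $C$ to be a CW complex and $g$ to be cellular. Since $n\ge4$ and $X$ is simply connected, $C$ is simply connected.

**Step 1. The collapse.** Take the mapping cylinder of $g\colon S^{n-1}\to W\vee C$, and attach an $n$-cell to its free end $S^{n-1}$ by a map of degree $k$. Retracting the cylinder onto $W\vee C$ turns the attaching map into $kg$. We may therefore take
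$$X=(W\vee C)\ \cup_g\ \big(S^{n-1}\wedge[0,1]_+\big)\ \cup\ P^n(k).$$
This complex contains the simply connected subcomplex $A=P^n(k)\vee C$. Collapsing $C$ replaces $g$ by $qg$, and collapsing $P^n(k)$ turns the cylinder into a cone. Hence
$$B:=X/A=W\cup_{qg}e^n\ \simeq\ S^m\times S^{n-m}\quad\text{rel }W .$$

Let $r\colon X\to B$ be the quotient map, and put $G=\Omega B$. Let $E\to B$, $\gamma\mapsto\gamma(1)$, be the fibration of paths starting at the base point. The homotopy fibre of $r$ is the pullback
$$F=\{(x,\gamma)\in X\times E:\ r(x)=\gamma(1)\},$$
with its fibration $p\colon F\to X$. Since $r(A)=*$, we have
$$p^{-1}(A)=A\times G .$$
Write $\iota\colon A\times G\to F$ for the inclusion.

**Step 2. The splitting.** Send $(\alpha,\beta)\in\Omega S^m\times\Omega S^{n-m}$ to the concatenation $\alpha\cdot\beta\in\Omega W$. Its image in $\Omega S^m\times\Omega S^{n-m}$ is $(\alpha\cdot *,\ *\cdot\beta)$, which reparametrizes each coordinate. This gives a map $s\colon G\to\Omega W\subset\Omega X$ with $\Omega r\circ s\simeq 1$.

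Consider the fibration sequence
$$\Omega F\xrightarrow{\Omega p}\Omega X\xrightarrow{\Omega r}G\xrightarrow{\ \delta\ }F\xrightarrow{\ p\ }X,\qquad \delta=\iota|_{*\times G}.$$
The map $\delta\simeq\delta\circ\Omega r\circ s$ is null homotopic, and the homotopy exact sequence breaks into split short exact sequences. Thus $F$ is simply connected, and
$$G\times\Omega F\longrightarrow\Omega X,\qquad(\omega,\lambda)\longmapsto s(\omega)\cdot(p\circ\lambda),$$
is a homotopy equivalence. It remains to show that $F\simeq A\rtimes G$.

**Step 3. The excision.** We claim that the projection
$$\rho\colon(F,A\times G)\longrightarrow(E,G),\qquad(x,\gamma)\longmapsto\gamma,$$
is an isomorphism on relative homology.

Choose an open neighbourhood $N$ of $A$ in $X$ that strongly deformation retracts onto $A$. Then $N/A$ is an open neighbourhood of $*$ in $B$ that deformation retracts onto $*$. Without changing homology, we may enlarge $A\times G=F|_A$ to $F|_N$, and $G=E|_*$ to $E|_{N/A}$. Now excise the closed sets $F|_A$ and $E|_*$. What remains of $\rho$ is
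$$\big(F|_{X\setminus A},\ F|_{N\setminus A}\big)\longrightarrow\big(E|_{B\setminus *},\ E|_{(N/A)\setminus *}\big).$$
This is a homeomorphism of pairs, because $r\colon X\setminus A\to B\setminus *$ is a homeomorphism. The claim follows.

**Step 4. The fibre.** The inclusion $*\times G\subset A\times G$ is a cofibration, and $\iota$ is null homotopic on $*\times G$ by Step 2. Hence $\iota$ is homotopic to a composite
$$A\times G\xrightarrow{\ c\ }A\rtimes G\xrightarrow{\ e\ }F,$$
where $c$ is the quotient map. We show that $e$ is a homotopy equivalence.

Let $\pi\colon A\times G\to G$ be the projection, and let $K$ be the kernel of $\pi_*$ on reduced homology. Since $\pi$ is a retraction onto $*\times G$, the map $c_*$ carries $K$ isomorphically onto $\widetilde H_*(A\rtimes G)$.

Since $\pi$ is also the restriction of $\rho$, the square
$$
\begin{array}{ccc}
H_{i+1}(F,A\times G)&\xrightarrow{\ \partial\ }&\widetilde H_i(A\times G)\\[2pt]
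{\scriptstyle\rho_*}\big\downarrow&&\big\downarrow{\scriptstyle\pi_*}\\[2pt]
H_{i+1}(E,G)&\longrightarrow&\widetilde H_i(G)
\end{array}
$$
commutes. The left map is an isomorphism by Step 3, and the bottom map is one because $E$ is contractible. So $\pi_*\partial$ is an isomorphism in every degree. It follows that $\partial$ is injective and
$$\widetilde H_*(A\times G)=\operatorname{im}\partial\oplus K .$$
By the exact sequence of the pair $(F,A\times G)$, the map $\iota_*$ is onto with kernel $\operatorname{im}\partial$. It therefore carries $K$ isomorphically onto $\widetilde H_*(F)$. As $\iota_*=e_*c_*$, the map $e_*$ is an isomorphism.

Finally, $G$ is connected and $*\times G\to A\times G$ is onto on fundamental groups. So $A\rtimes G$ is simply connected by van Kampen's theorem. Since $F$ is also simply connected, $e$ is a homotopy equivalence. $\qquad\blacksquare$

## 3. Complements

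The proof of Theorem 1 is complete. The same argument gives a more general statement, together with naturality.

**Theorem 2.** *Let $W$, $C$, $P$ be simply connected CW complexes, and let $S$ be a connected one. Let $X$ be the double mapping cylinder of cellular maps*
$$W\vee C\xleftarrow{\ g\ }S\xrightarrow{\ u\ }P,$$
*and let $B$ be the mapping cone of $qg\colon S\to W$. Suppose that $\Omega W\to\Omega B$ has a right homotopy inverse. Then there is a homotopy fibration $(P\vee C)\rtimes\Omega B\to X\to B$, which splits after looping to give*
$$\Omega X\simeq\Omega B\times\Omega\big((P\vee C)\rtimes\Omega B\big).$$

*Let $f\colon C\to C'$ and $v\colon P\to P'$ be cellular maps to simply connected complexes, and form $X'$ from $(1\vee f)g$ and $vu$. Then the equivalences can be chosen so that, up to homotopy, the induced map $X\to X'$ gives $(v\vee f)\rtimes1$ on fibres and $1\times\Omega((v\vee f)\rtimes1)$ on loop spaces.*

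*Proof.* The space $X$ is simply connected, and $X/(P\vee C)=B$. The map $s\colon G=\Omega B\to\Omega W$ now exists by hypothesis. The rest of Steps 2–4 applies unchanged.

For naturality, $X\to X'$ commutes strictly with the collapse maps to $B$. The resulting map $F\to F'$ is $(v\vee f)\times1$ on $A\times G$, and is the identity on $F|_W$. Since $s$ takes values in $\Omega W$, the null homotopy of $\delta$ can be taken inside $F|_W$, which is the homotopy fibre of $W\to B$. Use the same $s$ and the same null homotopy for $X$ and $X'$.

Represent $e$ on the natural model $(A\times G)\cup\operatorname{Cone}(*\times G)$ of $A\rtimes G$ by $\iota$ and this null homotopy. Then both $e$ and the splitting of Step 2 commute strictly with the induced maps. $\qquad\blacksquare$

For $k=t\ell$, take $v\colon P^n(k)\to P^n(\ell)$ to be the identity on the bottom cell and of degree $t$ on the top cell. This gives the naturality of [Hu, Remark 2.10] when the second attaching map is $\ell\cdot(1\vee f)g$, which includes the case applied in that paper.

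We also obtain a short proof of Huang's inertness criterion [Hu, Theorem 1.3]. Huang derives the "only if" direction from a stronger result on the growth of torsion in homotopy groups. The criterion itself does not need that result.

**Corollary 3.** *In Theorem 1, let $i\colon W\vee C\to X$ be the inclusion. Then $\Omega i$ has a right homotopy inverse if and only if $k=\pm1$.*

*Proof.* Apply Theorem 2 with $u$ the identity of $S^{n-1}$ and $v\colon S^{n-1}\to P^n(k)$ the inclusion. This identifies $\Omega i$ with $1\times\Omega((v\vee1)\rtimes1)$. If $k=\pm1$, then $P^n(k)$ is contractible. So $v$ has a right homotopy inverse, and hence so does $\Omega i$.

If $k\ne\pm1$, choose a prime $\ell$ dividing $k$. Write $X=(W\vee C)\cup_gP^n(k)$. The composite
$$P^n(k)\longrightarrow X\longrightarrow X/(W\vee C)=S^n$$
is the pinch map onto the top cell, so it is nonzero on $H_n(-;\mathbb Z/\ell)$. Suppose that $\Omega i$ had a right homotopy inverse. By adjunction, every map from a suspension to $X$ would factor through $i$ up to homotopy. Since $P^n(k)$ is a suspension, the displayed composite would be null homotopic, a contradiction. $\qquad\blacksquare$
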